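# On the correlation length exponent of the 3d Ising model with line defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional Ising model with defects that fill random lines along the three lattice axes. The Weinrib–Halperin relation predicts $\nu=1$ for this model, and a Monte Carlo study by Ivaneyko, Berche, Holovatch and Ilnytskyi gave $\nu=0.958(4)$. We prove that neither value describes the correlation length $\xi$ of the disorder-averaged spin correlation function. Assume only that the susceptibility diverges at the critical point, or that the magnetization vanishes there no faster than a power. For non-magnetic lines, any power law for $\xi$ then has $\nu>1$, even if logarithmic corrections are allowed. If the lines only weaken the couplings, no finite $\nu$ exists. For non-magnetic lines we also prove that the finite-size-scaling exponent is at least 1.

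## 1. Introduction

Dislocations and other extended defects make the quenched disorder of a magnet correlated over long distances. Suppose that the defect pair correlation decays as $r^{-a}$ with $a<d$, and that the disorder is relevant. Weinrib and Halperin [1] then predict a new universality class with

$$\nu=2/a. \tag{1}$$

A standard test of (1) is the 3d Ising model whose impurities fill straight lines along randomly chosen lattice axes. Averaging over directions gives $a=2$, so the prediction is $\nu=1$. Table 1 collects published estimates for $a=2$.

| Reference | Method | $\nu$ |
|---|---|---|
| Weinrib, Halperin [1] | $\varepsilon,\delta$-expansion | 1 |
| Prudnikov et al. [2] | two loops at $d=3$ | 0.7151 |
| Ballesteros, Parisi [3] | MC, correlated points | 1.012(10) |
| Prudnikov et al. [4] | MC, mutually avoiding lines | 0.710(10) |
| Ivaneyko et al. [5] | MC, crossing lines | 0.958(4) |
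| Kazmin, Janke [6] | MC, correlated points | $\approx1.1$ |

*Table 1. Estimates of $\nu$ for the 3d Ising model with $a=2$.*

Here we treat the model of crossing lines rigorously, at every concentration that permits a transition. We show that its averaged correlation length diverges strictly faster than (1) allows. The reason is that the probability of a rod free of parallel defect lines does not depend on the length of the rod. Because of such rods, $\xi$ equals the correlation length of a magnet from which one whole family of lines has been removed. Most of our work goes into estimating how much this removal is worth in temperature.

Section 2 reviews earlier results. Section 3 defines the model and states the two theorems, which are proved in Section 4. Section 5 gives the conclusions. The two appendices prove a local estimate used in Section 4.

## 2. Overview of previous analytical and MC results

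Relation (1) was obtained to first order in [1], and Honkonen and Nalimov [7] argued that it holds to all orders. The two-loop calculation [2] disagrees with it. These works treat isotropic Gaussian disorder.

Ballesteros and Parisi [3] found both correlated points and lines compatible with (1). Ivaneyko et al. [5] simulated lines at magnetic site concentration $p=0.8$. They obtained a value below 1 and took it as evidence of a non-trivial dependence of the exponents on the correlations. Kazmin and Janke [6] found values about 10% above (1) for isotropically correlated points.

Three rigorous works are close to ours.

- Chayes, Chayes, Fisher and Spencer [8] proved $\nu\ge2/d$ for independent disorder. They also showed that, in that setting, a finite-size-scaling length is equivalent to the averaged correlation length. Their counting argument, applied to the $3L^2$ lines of a box, gives the bound 1 with respect to the concentration. We use it in Section 4.4. It does not exclude (1).
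- Hilário and Sidoravicius [9] studied the percolation problem for these lines. They showed that rare defect-free regions produce power-law connectivities in parts of the subcritical phase. Our use of rare rods and of planar projections follows their ideas.
- Aizenman and Grimmett [10] introduced the comparison of derivatives by local modifications. A quantitative version for percolation with random columns appears in [11]. In our case the modifications must be made in a graph already perforated by two families of lines.

## 3. Model and observables

Each line of $\mathbb Z^3$ parallel to a coordinate axis is a defect with probability $q\in(0,1)$, independently of all other lines. Fix $\lambda\in[0,1)$. Put $c_x=\lambda^{n_x}$, where $n_x$ is the number of defect lines through $x$ and $0^0=1$. With $K=J/T$, the Boltzmann weight is

$$\exp\Big(K\sum_{\langle xy\rangle}c_xc_yS_xS_y\Big),\qquad S_x=\pm1 .$$

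We call the case $\lambda>0$ *weak lines*. The case $\lambda=0$, *vacancy lines*, is the model of [3,5]. There $p=(1-q)^3$, so $p=0.8$ corresponds to $q\approx0.072$. Spins on vacant sites are kept as decoupled variables.

For vacancy lines we assume $q<1-p_c\approx0.407$, where $p_c$ is the site percolation threshold of $\mathbb Z^2$. Above this density there is no infinite cluster [9], and hence no transition.

An overline denotes the disorder average. Distances and diameters are taken in the maximum norm, and $\Lambda_L=[-L,L]^3$. The letters $c,C$ denote positive constants that may change from line to line. In the infinite-volume state with free boundary conditions, set

$$G_K(x)=\overline{\langle S_0S_x\rangle},\qquad \chi(K)=\sum_xG_K(x),\qquad \frac1{\xi(K)}=-\lim_{n\to\infty}\frac{\ln G_K(ne_3)}{n}.$$

The value $\xi=\infty$ is allowed. The spontaneous magnetization is $M(K)=\overline{\langle S_0\rangle^+}$.

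**Theorem 1.** *Let $0<K_c<\infty$, and put*

$$\Xi(t)=\begin{cases}t^{-1}\exp\big(c\,|\ln t|^{1/8}\big)&\text{for vacancy lines},\\[2pt] \exp\big(c\,|\ln t|^{2}\big)&\text{for weak lines}.\end{cases}$$

*(i) Suppose that $M(K_c+t)\ge t^b$ for some $b>0$ and all small $t>0$. Then, for some $c>0$, $\xi(K_c-t)\ge\Xi(t)$ for all small $t>0$.*

*(ii) Suppose that $\chi(K)\to\infty$ as $K\uparrow K_c$. Then, for some $c>0$, the same bound holds along a sequence $t\downarrow0$.*

Under either hypothesis, a law $\xi\asymp t^{-\nu}|\ln t|^k$ requires $\nu>1$ for vacancy lines and is impossible for weak lines.

Simulations measure $\nu$ by finite-size scaling. For vacancy lines on the torus of side $L$, let

$$\mathcal M_L(K,q)=\overline{\Big\langle\Big(L^{-3}\sum_xc_xS_x\Big)^2\Big\rangle}.$$

Let $0<q_1<q_2<1$. We say that *finite-size scaling holds with exponent $\nu_f>0$* on $[q_1,q_2]$ if there are a function $K_c(q)$ with values in a compact subset of $(0,\infty)$, a constant $B>0$ and numbers $A_L$ such that

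$$\mathcal M_L\big(K_c(q)-BL^{-1/\nu_f},q\big)\le A_L,\qquad \mathcal M_L\big(K_c(q)+BL^{-1/\nu_f},q\big)\ge3A_L \tag{2}$$

for all large $L$ and all $q\in[q_1,q_2]$. This follows from the usual form $\mathcal M_L\simeq L^{-2\beta/\nu_f}\Phi\big((K-K_c)L^{1/\nu_f}\big)$, with $\Phi$ increasing from $0$ to $\infty$, whenever that form holds uniformly in $q$ up to bounded metric factors.

**Theorem 2.** *For vacancy lines, if finite-size scaling holds on some interval of densities, however short, then $\nu_f\ge1$.*

We use the following standard facts.

1. *Griffiths inequalities.* Two-point functions increase with every coupling, and $\langle S_xS_z\rangle\ge\langle S_xS_y\rangle\langle S_yS_z\rangle$.
2. *Harris inequality.* Increasing functions of independent variables are positively correlated.
3. *Simon–Lieb inequality* [12]. With free boundary conditions on $\Lambda_L$, put
$$\varphi_L(K)=\sum_{|y|=L}\overline{\langle S_0S_y\rangle_{\Lambda_L}}.$$
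Then $M(K)\le\varphi_L(K)$, and $G_K(x)\le\varphi_L(K)$ for $|x|>L$.
4. *Planar percolation* [13]. Call two sites of $\mathbb Z^2$ $*$-adjacent if their distance is 1. A rectangle has either an open horizontal crossing or a closed vertical $*$-crossing. If sites are closed independently with probability $q<1-p_c$, the closed $*$-cluster of a given site has diameter at least $\ell$ with probability at most $Ce^{-c\ell}$.

## 4. Rare events and the critical exponents

We call $e_3$ the vertical direction and $x_3$ the height. Let $G^0_K$ be the averaged correlation function of the model with no vertical defect lines.

### 4.1. Rare rods

**Lemma 1.** *For all $K>0$ and all $x$, $\;G^0_K(x)\le e^{-|x_3|/\xi(K)}$.*

*Proof.* The Griffiths and Harris inequalities give $G(x+y)\ge G(x)G(y)$, so the limit defining $\xi$ exists. The same inequality holds for $G^0$.

Let $g_R(n)$ be the averaged correlation between $0$ and $ne_3$ in the rod $|x_1|,|x_2|\le R$, with free boundary and no vertical defects. Again $g_R(kn)\ge g_R(n)^k$. The probability that the rod contains no vertical defect is $(1-q)^{(2R+1)^2}$, and this event is independent of the horizontal lines. Hence

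$$G(kne_3)\ge(1-q)^{(2R+1)^2}g_R(n)^k .$$

Letting $k\to\infty$ gives $g_R(n)\le e^{-n/\xi}$. Letting $R\to\infty$ gives $G^0(ne_3)\le e^{-n/\xi}$. Finally, by reflection symmetry,

$$G^0(x)^2=G^0(x)\,G^0(-x_1,-x_2,x_3)\le G^0(2x_3e_3).\qquad\blacksquare$$

Since $G\le G^0$, the vertical correlation length is exactly the same with and without vertical lines.

### 4.2. Exchanging defect lines for temperature

The *base point* of an edge $\{u,u+e_i\}$ is $u$. We say that the edge *belongs* to the vertical line through $u$. In a finite ferromagnet with couplings $J_e$, write $F=\langle S_0S_y\rangle$ and $D_e=\partial F/\partial J_e\ge0$.

We make the exchange in two ways. The first is elementary, but becomes less efficient as the number of edges grows.

**Lemma 2.** *Let $F(J)$ be the value of $F$ when a given set of at most $N$ edges has coupling $J$, the other couplings being fixed and non-negative. If $0\le\delta\le K/2$ and $\delta N\coth(K/2)\le\varepsilon\le1$, then*

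$$(1-\varepsilon)F(K)+\varepsilon F(0)\le F(K-\delta).$$

*Proof.* As a function of a single coupling $J_e$,

$$F=F|_{J_e=0}+\frac{\alpha\tanh J_e}{1+\theta\tanh J_e},\qquad \alpha,\theta\ge0 .$$

Therefore $D_e\le\coth(J_e)\,\big(F-F|_{J_e=0}\big)$. For $K/2\le J\le K$, monotonicity now gives $F'(J)\le N\coth(K/2)\,[F(K)-F(0)]$. Integrate from $K-\delta$ to $K$. $\blacksquare$

The second way uses the local geometry. For vacancy lines, let $H_1$ be the set of $(x_1,x_3)$ whose line in direction $e_2$ is not a defect. Let $H_2$ be the set of $(x_2,x_3)$ whose line in direction $e_1$ is not a defect. For weak lines put $H_1=H_2=\mathbb Z^2$. In both cases, the model without vertical defects lives on the subgraph $\mathcal G$ of $\mathbb Z^3$ induced by

$$H_1*H_2=\{x:\ (x_1,x_3)\in H_1,\ (x_2,x_3)\in H_2\}.$$

Fix an integer $\ell\ge1$. A cube $Q=v+\Lambda_{100\ell}$ is *good* if, in each of its two projections, every $*$-connected set of sites outside $H_i$ has diameter less than $\ell$.

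**Lemma 3.** *Each good cube $Q=v+\Lambda_{100\ell}\subset\Lambda_{2L}$ has an edge $f(Q)$ of $\mathcal G$, lying in $v+\Lambda_{10\ell}$ and depending only on $H_1,H_2$, with the following property. Give the edges of $\mathcal G\cap\Lambda_{2L}$ arbitrary couplings in $[J_-,J_+]\subset(0,\infty)$, and let $|y_3|>200\ell$. Then every edge $e$ of $\mathcal G$ based in $v+\Lambda_{50\ell}$ satisfies*

$$D_e\le e^{C\ell^3}D_{f(Q)},$$

*where $C$ depends only on $J_\pm$.*

The proof is in Appendices A and B. Combining the three lemmas gives our main estimate, which needs no assumption about criticality.

**Proposition 4.** *Fix $s>0$ and a compact interval of positive couplings. There are $\kappa,A,C>0$ such that, with*

$$\delta_L=\begin{cases}L^{-1}\exp\big(\kappa(\ln L)^{1/8}\big)&\text{for vacancy lines},\\[2pt] \exp\big(-A\sqrt{\ln L}\big)&\text{for weak lines},\end{cases}$$

*we have, for all large $L$ and all $K$ in the interval,*

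$$\varphi_L(K)\le CL^2\Big[e^{-L/\xi(K-\delta_L)}+L^{-s}\Big]. \tag{3}$$

*Proof.* Write $\delta=\delta_L$. By cubic symmetry and Lemma 1, it suffices to show that, for $y\in\Lambda_L$ with $|y_3|=L$,

$$\overline{\langle S_0S_y\rangle_{\Lambda_L,K}}\le G^0_{K-\delta}(y)+L^{-s}. \tag{4}$$

*Step 1: parameters.* For weak lines take $\ell=1$ and $n=\lceil A'\sqrt{\ln L}\,\rceil$, with $A'$ large. Call all vertical defects *marked*, and put $q'=q$.

For vacancy lines take $\ell=\lceil(\ln L)^{1/8}\rceil$ and $n=\lceil(\ln L)^{3/5}\rceil$. Write the vertical defects as the union of two independent families, *marked* and *spare*, each of density $q'=1-\sqrt{1-q}$.

An edge is marked if it belongs to a marked line.

*Step 2: regular edges.* For $u\in\Lambda_L$, consider the $n^2$ cubes of radius $100\ell$ with centres

$$u+40\ell\,(i,j,0),\qquad 0\le i,j<n .$$

For large $L$ they lie in $\Lambda_{2L}$. Call $u$, and the edges based at $u$, *regular* if all these cubes are good.

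Let $u$ be regular. The edge $f(Q)$ of each cube lies within $50\ell$ of the centres of the neighbouring cubes. Applying Lemma 3 along a chain of at most $2n$ cubes therefore gives

$$D_e\le e^{Cn\ell^3}D_{f(Q)} \tag{5}$$

for every edge $e$ based at $u$ and each of the $n^2$ cubes $Q$.

These $n^2$ edges $f(Q)$ belong to distinct vertical lines and are determined by the horizontal defects. The conditional probability that none of them is marked is $(1-q')^{n^2}$. So, outside an event of probability

$$CL^3(1-q')^{n^2}\le\tfrac12L^{-s},$$

every regular edge satisfies (5) with a marked edge $f(Q)$.

*Step 3: irregular edges.* For weak lines there are none. For vacancy lines, fact 4 bounds the probability that a site is irregular by $Cn^2\ell^2e^{-c\ell}$. For a suitable $\kappa>0$ and large $L$, this is at most

$$\rho=\exp\big(-2\kappa(\ln L)^{1/8}\big).$$

Sites whose heights differ by more than $200\ell$ depend on disjoint sets of horizontal lines. Split the sites of a vertical line into $200\ell+1$ classes according to their height modulo $200\ell+1$, and apply the Chernoff bound in each class. Outside an event of probability

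$$CL^2\ell\,e^{-c\rho L/\ell}\le\tfrac12L^{-s},$$

at most $N=C\rho L$ irregular edges of $\Lambda_L$ belong to each vertical line.

Fix horizontal and marked lines outside the two exceptional events. Since $\delta N\to0$, Lemma 2 applies with $\varepsilon=q'$ to the unmarked irregular edges of each line, one line after another. Thus the average of $F$ over the spare lines is at most the value of $F$ with no spare lines and with these edges lowered to $K-\delta$.

*Step 4: interpolation.* Let $w_e$ be the factor by which the horizontal defects multiply the coupling of $e$. On $\mathcal G$ we have $w_*\le w_e\le1$, where $w_*=1$ for vacancy lines and $w_*=\lambda^4$ for weak lines.

Put $\eta=(1-\lambda)K/2$. For large $L$ we have $\delta\le\eta/2$. For $0\le r\le1$, define couplings on $\mathcal G\cap\Lambda_{2L}$ by

$$J_e(r)=w_e\Big[K-\delta+r\delta\,\mathbf 1\{e\subset\Lambda_L\text{ is regular}\}-r\eta\,\mathbf 1\{e\text{ is marked}\}\Big].$$

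They lie in $[w_*K/4,K]$. At $r=1$ they dominate the couplings left after Step 3, because the true coupling of a marked edge is at most

$$\lambda Kw_e\le(K-\delta-\eta)w_e .$$

Each marked edge is used in (5) by at most $C(n\ell)^3$ edges $e$. Absorbing this factor in the exponential, we obtain

$$\frac{dF}{dr}\le\Big[\delta\,e^{Cn\ell^3}-\eta w_*\Big]\sum_{f\text{ marked}}D_f .$$

The bracket is negative for large $L$. For weak lines this holds once $A$ is large. For vacancy lines it holds because $n\ell^3=O\big((\ln L)^{39/40}\big)$, while $\delta=L^{-1+o(1)}$.

Hence $F$ at $r=1$ is at most $F$ at $r=0$. The latter is a finite-volume correlation at coupling $K-\delta$ with no vertical defects. Averaging, and using $F\le1$ on the exceptional events, gives (4). $\blacksquare$

### 4.3. Evaluation of the exponent. Infinite system

*Proof of Theorem 1(i).* Take $s=b+3$ in Proposition 4. For small $t$, let $L$ be the largest integer with $\delta_L\ge2t$. The formulas for $\delta_L$ give $L\ge1/t$ and $L/\ln L\ge\Xi(t)$, for a suitable $c$.

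Apply (3) at $K=K_c+t$. Since $\xi$ is non-decreasing in $K$,

$$L^{-b}\le t^b\le M(K_c+t)\le CL^2e^{-L/\xi(K_c-t)}+CL^{-b-1}.$$

For small $t$ the last term is at most $\frac12L^{-b}$. Therefore $\xi(K_c-t)\ge L/(C\ln L)$. Decreasing $c$ gives the claim. $\blacksquare$

*Proof of Theorem 1(ii).* Take $s=7$, and suppose that

$$\xi(K_c-\delta_L)\le\frac{L}{7\ln L}$$

for all large $L$. Then (3) gives $\varphi_L(K_c)\le CL^{-5}$. By fact 3, $G_{K_c}(x)\le C|x|^{-5}$, so $\chi(K_c)<\infty$. As $\chi$ increases with $K$, it stays bounded for $K\uparrow K_c$, contrary to the hypothesis.

So the opposite inequality holds for infinitely many $L$. With $t=\delta_L$ this is the claim. $\blacksquare$

### 4.4. Evaluation of the exponent. Finite-size scaling

*Proof of Theorem 2.* Suppose that $\nu_f<1$, and write $w=BL^{-1/\nu_f}$. We show first that $K_c(q)$ is constant, and then that it cannot be.

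The first step is the counting argument of [8]. We have $\mathcal M_L=\overline Y$, where $Y\in[0,1]$ is a function of the $3L^2$ defect indicators $\zeta_j$. Hence

$$\partial_q\mathcal M_L=\overline{Y\Sigma},\qquad \Sigma=\sum_j\frac{\zeta_j-q}{q(1-q)} .$$

By Hoeffding's inequality, $|\Sigma|\le CL\sqrt{\ln L}$ outside an event of probability $L^{-6}$. Also $|\Sigma|\le CL^2$ always, and $\mathcal M_L\ge pL^{-3}$. It follows that

$$|\partial_q\ln\mathcal M_L|\le CL\sqrt{\ln L}.$$

If $|q-\tilde q|\le c/(L\sqrt{\ln L})$, then (2) gives

$$\mathcal M_L\big(K_c(q)+w,\tilde q\big)\ge2A_L>\mathcal M_L\big(K_c(\tilde q)-w,\tilde q\big).$$

Since $\mathcal M_L$ increases with $K$, we get $K_c(\tilde q)<K_c(q)+2w$, and likewise with $q$ and $\tilde q$ exchanged. Summing over $O(L\sqrt{\ln L})$ such steps,

$$|K_c(q_2)-K_c(q_1)|\le CL^{1-1/\nu_f}\sqrt{\ln L}\longrightarrow0 .$$

Thus $K_c(q_1)=K_c(q_2)=:K_c$.

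Next, obtain density $q_2$ from density $q_1$ by making each remaining line a defect with probability $\varepsilon=(q_2-q_1)/(1-q_1)$. For an upper bound on $\mathcal M_L$, keep only the new vertical lines, and let each of them only cut the at most $3L$ edges that belong to it. Lemma 2, applied line by line to every two-point function, gives

$$\mathcal M_L(K,q_2)\le\mathcal M_L(K-c/L,\,q_1)$$

for $K$ near $K_c$. For large $L$ we have $2w<c/L$. Therefore

$$3A_L\le\mathcal M_L(K_c+w,q_2)\le\mathcal M_L(K_c-w,q_1)\le A_L .$$

This is impossible, since $A_L>0$. $\blacksquare$

## 5. Conclusions and outlook

For independent lines along the lattice axes, the averaged correlation length does not obey $\nu=2/a=1$. No set of exponents with $\nu\le1$, together with either $\gamma>0$ or a finite $\beta$, can describe $\xi$, $\chi$ and $M$. This applies at the concentration $p=0.8$ of [3,5]. Moreover, the values $0.958$ and $0.715$ cannot be asymptotic finite-size-scaling exponents of this model in the sense of (2).

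The results have the following limits.

- We do not prove that one of the two hypotheses of Theorem 1 holds. Both are part of every proposed description of the transition.
- For vacancy lines, the gain over $t^{-1}$ exceeds every power of $|\ln t|$ but is smaller than any power of $1/t$. It forces $\nu>1$ without giving a numerical gap.
- Theorem 2 leaves $\nu_f=1$ possible. In that case Theorem 1 shows that the model has two lengths that diverge differently.
- Isotropically correlated points and mutually avoiding lines are not covered. Theorem 2 concerns independent lines, without the conditioning on the concentration used in [5].

By Lemma 1, $\xi=\infty$ wherever the model without vertical lines has long-range order. We expect that removing these lines strictly raises the ordering temperature. If so, $\xi$ is infinite on a whole interval above $T_c$. Proving this strict inequality is the natural next problem.

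## Appendix A

Here we compare derivatives by a local modification. We use the two-replica cluster representation of Chayes, Machta and Redner [14], and derive the formula that we need.

Take independent replicas $S,S'$, and put $\tau_x=S_xS'_x$. For $e=\{u,u'\}$,

$$D_e=\tfrac12\big\langle(S_0S_y-S_0'S_y')(S_uS_{u'}-S'_uS'_{u'})\big\rangle=2\big\langle S_0S_yS_uS_{u'}\,\mathbf 1\{\tau_0\ne\tau_y,\ \tau_u\ne\tau_{u'}\}\big\rangle .$$

In the variables $(S,\tau)$, an edge with $\tau_u\neq\tau_{u'}$ has weight 1. An edge with $\tau_u=\tau_{u'}$ has weight

$$e^{-2J_e}+2\sinh(2J_e)\,\mathbf 1\{S_u=S_{u'}\}.$$

Expand the product over edges, and call an edge *open* when the second term is chosen. Summing over $S$ gives a probability measure $\mathbb P$ on pairs $(\tau,\omega)$. Here $\omega$ is the set of open edges, and $\tau$ is constant on each of its $k(\omega)$ clusters. The weight of a pair is

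$$2^{k(\omega)}\prod_{e\in\omega}2\sinh(2J_e)\prod_{e\notin\omega:\ \tau_u=\tau_{u'}}e^{-2J_e}. \tag{6}$$

Given $(\tau,\omega)$, the clusters carry independent signs $S$. So the product $S_0S_yS_uS_{u'}$ contributes only if its four points pair up within clusters. Hence

$$D_e=2\,\mathbb P(\mathcal A_e),\qquad \mathcal A_e=\{\tau_0\ne\tau_y,\text{ and }e\text{ joins the cluster of }0\text{ to the cluster of }y\}. \tag{7}$$

Let $e$ lie in a cube $Q$. For a self-avoiding path $\pi$ through $e$, let $\pi_Q$ be the maximal subpath that contains $e$ and stays in $Q$.

**Lemma A.** *Let all couplings on $\mathcal G\cap\Lambda_{2L}$ lie in $[J_-,J_+]$, and let $Q\subset\Lambda_{2L}$. Suppose that, for every self-avoiding path $\pi$ of $\mathcal G$ from $0$ to $y$ through $e$, some cycle of $\mathcal G\cap Q$ contains both $f$ and an edge of $\pi_Q$. Then $D_e\le e^{C|Q|}D_f$.*

*Proof.* Let $(\tau,\omega)\in\mathcal A_e$. Choose open self-avoiding paths from $0$ and from $y$ to the endpoints of $e$. Together with $e$ they form a self-avoiding path $\pi$. Let $\Gamma$ be the cycle given by the hypothesis.

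Let $z$ and $z'$ be the first and last vertices of $\pi$ on $\Gamma$. They are distinct, because $\Gamma$ contains an edge of $\pi$. Replace the part of $\pi$ between them by the arc of $\Gamma$ that contains $f$. This gives a self-avoiding path $\pi'$ from $0$ to $y$.

The shared edge lies in $\pi_Q$. So the vertices of $\pi'$ outside $Q$ that come before $f$ lie on the original open path from $0$. Those that come after $f$ lie on the original open path to $y$.

Now modify the configuration as follows.

- On $\pi'\cap Q$, give $\tau$ the old value of $\tau_0$ before $f$, and the old value of $\tau_y$ after $f$.
- Among the edges with an endpoint in $Q$, open exactly those of $\pi'$ other than $f$.

All open edges still join sites with equal $\tau$, and the new configuration lies in $\mathcal A_f$.

At most $|Q|$ values of $\tau$ and $6|Q|$ edges are affected. Hence the weight (6) changes by a factor of at most $e^{C|Q|}$, and the map is at most $2^{7|Q|}$-to-one. The claim follows from (7). $\blacksquare$

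## Appendix B

Here we construct the cycles needed in Lemma A, and so prove Lemma 3.

Centre $Q$ at the origin, put $R=100\ell$, and restrict $H_1,H_2$ to the square $[-R,R]^2$. Call $H_i$ *$r$-good* if every $*$-connected subset of its complement in the square has diameter less than $r$. By fact 4, $H_i$ then crosses horizontally every rectangle of height at least $r$, and crosses vertically every rectangle of width at least $r$.

The first lemma is a form of the classical mountain-climbing lemma.

**Lemma B1.** *Let $U_1,U_2$ be finite connected planar sets with the same range of heights. Then every lowest point of $U_1*U_2$ is connected within $U_1*U_2$ to every highest point.*

*Proof.* If the range is a single height, the product is a rectangle. Otherwise, join the projections of the two points by a path in $U_1$ and a path in $U_2$. Cut each path into its maximal horizontal runs.

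Form a graph whose vertices are the pairs of runs of equal height, one from each path. Join two pairs when the runs are consecutive along both paths. Each pair corresponds to a rectangle in $U_1*U_2$, and joined pairs correspond to adjacent rectangles.

Let $a_i$ and $b_i$ be the numbers of neighbours of the $i$-th run that lie above and below it. The degree of a pair is $a_1a_2+b_1b_2$. If neither run is an end of its path, this is 0, 2 or 4. If exactly one is an end, both are at an extreme height and the degree is 2. The initial pair and the final pair have degree 1. These are the only vertices of odd degree, so they lie in the same component. $\blacksquare$

**Lemma B2.** *Let $H_1,H_2$ be $r$-good, with $r\le R$. Then exactly one component of $H_1*H_2$ joins the bottom of $Q$ to its top. This "giant" contains every connected set of diameter at least $r$ whose two projections lie in clusters of diameter at least $r$.*

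*Proof.* Each $H_i$ crosses the square vertically, and all its vertical crossings meet one horizontal crossing. Existence and uniqueness therefore follow from Lemma B1.

Let $\mathcal D$ be the component of a connected set as in the statement, and let $[h,h']$ be its range of heights. Let $U_i$ be the component of $H_i$, restricted to these heights, that contains the projection of $\mathcal D$. An *exit* of $U_i$ is an edge of $H_i$ from $U_i$ to height $h'+1$ or $h-1$.

By Lemma B1, $\mathcal D$ contains all lowest and highest points of $U_1*U_2$. So $U_1$ and $U_2$ cannot both have an upward exit, and they cannot both have a downward exit.

*Claim: if $U_i$ has diameter at least $r$, then it has an upward exit unless $h'=R$, and a downward exit unless $h=-R$.*

First, $U_i$ has horizontal extent at least $r$. Indeed, if its vertical extent is at least $r$, it contains a horizontal crossing of its strip. So $U_i$ contains a path $P$ that crosses horizontally some rectangle $[j,j+r]\times[-R,R]$.

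Follow a vertical crossing of this rectangle from bottom to top. It meets $P$. After its last visit to $U_i$, it either ends, in which case $h'=R$, or leaves the strip. It cannot leave downwards, because it would then meet $P$ again. This gives the upward exit. The downward case is symmetric, and the claim is proved.

At least one of the two sets, say $U_1$, has diameter at least $r$. If $U_2$ had smaller diameter, it would be a proper subset of its cluster and would have an exit. By the claim, $U_1$ would have an exit in the same direction, which is impossible. So both sets have diameter at least $r$, and the claim forces $h=-R$ and $h'=R$. $\blacksquare$

**Lemma B3.** *If $Q$ is good, its giant $\mathcal C$ has a 2-connected subgraph $W$ such that every self-avoiding path in $\mathcal C$ of diameter greater than $16\ell$ has an edge in $W$.*

*Proof.* We first show that, for any vertex $z$, at most one component of $\mathcal C\setminus\{z\}$ has diameter at least $8\ell$. Call such a component *large*.

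Deleting the projection of $z$ from $H_i$ leaves a $3\ell$-good set. Let $\mathcal C'$ be the giant after both deletions.

A large component $\mathcal D$ contains a path with extent at least $3\ell$ in some coordinate, along which this coordinate never takes its value at $z$. Suppose that the coordinate is $x_1$ or $x_3$; for $x_2$, exchange the two planes. Delete the projection of $z$ from $H_1$ only. The path survives, and its first projection has diameter at least $3\ell$. Its second projection lies in the crossing cluster of $H_2$.

By Lemma B2, the path lies in the giant of the modified product. That giant avoids $z$ and contains $\mathcal C'$. Hence $\mathcal D\supset\mathcal C'$, and so $\mathcal D$ is unique.

Now consider the blocks of $\mathcal C$, that is, its maximal 2-connected subgraphs and its bridges. They form a tree with the cut vertices. Start at any block. If it has a vertex $z$ such that the large component of $\mathcal C\setminus\{z\}$ exists and misses the block, pass through $z$ to the adjacent block that meets this component.

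By uniqueness of the large component, this walk never turns back. It therefore stops at a block $W$. Every piece of $\mathcal C$ hanging from a vertex of $W$ has diameter less than $8\ell$.

A path with no edge in $W$ stays within distance $8\ell$ of a single vertex of $W$, so its diameter is at most $16\ell$. Finally, $W$ is not a bridge, because $\mathcal C$ has diameter $200\ell$. $\blacksquare$

*Proof of Lemma 3.* Both sets $H_i$ cross vertically the central square of side $20\ell$. Lemma B1 gives a self-avoiding path of vertical extent $20\ell$ in the central cube of radius $10\ell$. This path lies in $\mathcal C$ by Lemma B2, and has an edge in $W$ by Lemma B3. Let $f(Q)$ be such an edge, chosen by a fixed rule.

Let $e$ be based within $50\ell$ of the centre. Let $\pi$ be a self-avoiding path from $0$ to $y$ through $e$, where $0$ and $y$ are the two sites that define $F$. Since $|y_3|>200\ell$, the path leaves $Q$, and both of its projections leave their squares.

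So $\pi_Q$ has diameter at least $50\ell$, and its projections lie in clusters of diameter at least $50\ell$. By Lemmas B2 and B3, it has an edge in $W$. Any two edges of a 2-connected graph lie on a common cycle. Lemma A therefore applies with $f=f(Q)$ and $|Q|\le(201\ell)^3$. $\blacksquare$
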